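\documentclass[]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\nrm}[1]{\Vert#1\Vert}
\newcommand{\rd}{\partial}
\newcommand{\T}{\mathbb{T}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title[Vortex stretching from conservation of area]
{Instantaneous vortex stretching and a modified zeroth law from conservation of area and energy}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Jeong and Yoneda (2019) showed that two families of antiparallel vortex tubes drive an instantaneous energy cascade in the 3D Euler equations. We give one short proof for both families. The strain at the origin limits how far a vortex can travel, and a vortex which keeps its area and has not travelled far must produce strain. These two facts close a scalar differential inequality, with no need to follow the shape of any vortex. We also prove their modified zeroth law without comparing the Navier--Stokes flow to the Euler flow.
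\end{abstract}

\maketitle

\section{Introduction}

Vortex stretching is a leading candidate for the mechanism that carries turbulent energy to small scales. In the simulations of Goto, Saito and Kawahara \cite{GSK}, the stretching is done by antiparallel pairs of vortex tubes, which act on thinner tubes lying across them. Jeong and Yoneda \cite{JY} realized one step of this process with solutions of the 3D Euler equations. Their main theorem says that a small horizontal vortex, placed between vertical tubes of uniformly bounded vorticity, can have its mean square wave number multiplied by an arbitrarily large factor in bounded time. They also obtained a weak form of the zeroth law, which is the prediction that energy dissipation survives as the viscosity $\nu$ tends to zero. In their version the dissipation is at least of order $\nu^{1-a_0}$ for some $a_0>0$.

The difficulty is that the tubes are flattened by their own strain, and flattened tubes produce less strain. In \cite{JY} this is handled by showing that each tube keeps its shape for a sufficient time. We let the tubes deform freely and use three observations instead. Let $\lambda(t)$ be the stretching factor at the stagnation point, so that the strain there is $\lambda'/\lambda$, and let $t\le1$.
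\begin{itemize}
\item The distance of a particle from the stagnation point grows by a factor of at most $C\lambda$.
\item A tube keeps the area of its cross section. Since it cannot become longer than this factor allows, it cannot become too thin, and it contributes at least $c\lambda^{-4}$ to the strain.
\item With $n$ tubes we get $\lambda'/\lambda\ge cn\lambda^{-4}-C$, and hence $\lambda\ge c(1+nt)^{1/4}$.
\end{itemize}

The complete proof of the main theorem consists of the deduction following Lemma \ref{lem:LD}, together with Subsections \ref{sub:velocity} and \ref{sub:area}. It takes for granted only the global existence and uniqueness of smooth two-dimensional flows, the Biot--Savart law and Cauchy's formula (see \cite{MB}). The remaining proofs concern the zeroth law. Throughout, $c$ and $C$ are positive absolute constants, and matrices carry the operator norm.

\section{The $2+\frac12$-dimensional equations and main theorems}

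Let $\T^d=(\mathbb R/2\mathbb Z)^d$, which we identify with $[-1,1]^d$. We consider velocity fields $u=(v_1,v_2,\theta)$ on $\T^3$ which do not depend on $x_3$, with $v$ of mean zero. For these, the Euler ($\nu=0$) and Navier--Stokes ($\nu>0$) equations become
\begin{equation}\label{eq:system}
\rd_t\omega+v\cdot\nabla\omega=\nu\Delta\omega,\qquad
v=(-\rd_2,\rd_1)\Delta^{-1}\omega,\qquad
\rd_t\theta+v\cdot\nabla\theta=\nu\Delta\theta
\end{equation}
on $\T^2$, and smooth data give unique global smooth solutions. The 3D vorticity is the sum of the large-scale part $(0,0,\omega)$ and the small-scale part
\[
\omega^S=\nabla\times u^S=(\rd_2\theta,-\rd_1\theta,0),\qquad u^S=(0,0,\theta).
\]
We treat $\omega^S$ as a planar vector. All $L^2$ norms are taken on $\T^2$; those on $\T^3$ are $\sqrt2$ times larger. When $\nu=0$, the flow $\eta$ of $v$ preserves area, and
\begin{equation}\label{eq:Cauchy}
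\omega(t,\eta(t,x))=\omega_0(x),\qquad
\theta(t,\eta(t,x))=\theta_0(x),\qquad
\omega^S(t,\eta(t,x))=D\eta(t,x)\,\omega^S_0(x).
\end{equation}
The cascade is measured by the mean square wave number of $u^S$. By Plancherel's theorem it equals, up to a fixed factor,
\[
\mathbb E[u^S(t)]=\nrm{\omega^S(t)}_{L^2}^2\big/\nrm{u^S(t)}_{L^2}^2 .
\]

We use the two families of large-scale data in \cite{JY}, with $n\ge3$. The first is a smoothing of the Bahouri--Chemin vorticity \cite{BC}:
\begin{equation}\label{eq:BC}
\omega_{0,n}=\varphi_{2^{-n-1}}*\big(\operatorname{sgn}(x_1)\operatorname{sgn}(x_2)\,
\mathbf 1_{\{2^{-n}<|x_1|,|x_2|<1-2^{-n}\}}\big),
\end{equation}
where $\varphi_\epsilon$ is a standard radial mollifier supported in $B(0,\epsilon)$. The second consists of the bubbles of Bourgain and Li \cite{BL}:
\begin{equation}\label{eq:bubbles}
\omega_{0,n}(x)=\sum_{k=1}^n\ \sum_{\varepsilon_1,\varepsilon_2=\pm1}
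\varepsilon_1\varepsilon_2\,\phi(2^kx_1-\varepsilon_1,\,2^kx_2-\varepsilon_2),
\end{equation}
where $0\le\phi\le1$ is smooth, radial, supported in $B(0,1/4)$ and equal to $1$ on $B(0,1/8)$.

\begin{theorem}[Instantaneous energy cascade]\label{thm:main}
Let $\nu=0$ and let $\omega_{0,n}$ be given by \eqref{eq:BC} or \eqref{eq:bubbles}. There are radii $r_n\in(0,1/2]$ and continuous functions $\lambda_n(t)\ge c(1+nt)^{1/4}$ on $[0,1]$ with the following property. For every $\rho_n\in C_c^\infty(B(0,r_n))$ with $\nrm{\nabla\rho_n}_{L^2}=1$, the solution with $u^S_{0,n}=(0,0,\rho_n)$ satisfies $\nrm{u_n^S(t)}_{L^2}=\nrm{u^S_{0,n}}_{L^2}\le C$, $\nrm{\omega^S_{0,n}}_{L^2}=1$, and
\begin{equation}\label{eq:two-sided}
\left|\left(\frac{\mathbb E[u_n^S(t)]}{\mathbb E[u_n^S(0)]}\right)^{1/2}
-\lambda_n(t)\,\nrm{\rd_2\rho_n}_{L^2}\right|\le C\qquad(0\le t\le1).
\end{equation}
In particular, if $\inf_n\nrm{\rd_2\rho_n}_{L^2}>0$ (for example, if the $\rho_n$ are radial), then
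\begin{equation}\label{eq:cascade}
\frac{\mathbb E[u_n^S(t_n)]}{\mathbb E[u_n^S(0)]}\longrightarrow\infty
\end{equation}
for every sequence $t_n\in(0,1]$ with $nt_n\to\infty$.
\end{theorem}

This gives the main theorem of \cite{JY} with centers $x_n^*=0$, with $\delta=1$, and with, say, $t_n=n^{-1/2}$.

\begin{remark}[The small-scale profile]
The statement in \cite{JY} mentions no condition on the direction of $\nabla\rho_n$. Its proof imposes one, by choosing $\rho_n$ proportional to $x_2$ near the center, and we read the theorem in that sense. Some condition is necessary. Indeed, let $\rho_n$ be a normalized multiple of $g(x)\sin(Nx_1)$ with $g\in C_c^\infty(B(0,r_n))$. Then $\nrm{\rd_2\rho_n}_{L^2}\to0$ as $N\to\infty$, so for large $N=N(n)$ the ratio in \eqref{eq:two-sided} is bounded on $[0,1]$ uniformly in $n$. The same obstruction occurs at any other center and any prescribed time, because $\det D\eta=1$ leaves a direction which is not stretched. Estimate \eqref{eq:two-sided} covers all profiles: \eqref{eq:cascade} holds exactly when $\lambda_n(t_n)\nrm{\rd_2\rho_n}_{L^2}\to\infty$.
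\end{remark}

\begin{remark}[Earlier proofs]
In \cite{JY} the two families are treated separately. For \eqref{eq:BC}, the proof combines Yudovich's flow estimate, H\"older bounds on $\nabla v$ and an invariant cone for $D\eta$; see \cite{JY3} for sharper estimates. For \eqref{eq:bubbles}, it is an induction over the bubbles, which controls the radii and angles of each one on its own time scale. That induction is also used in \cite{JY2,KJ}. None of these steps is needed here. On the other hand, we do not estimate $r_n$, which \cite{JY} does for \eqref{eq:BC} although the theorem does not require it.

The closest argument to ours is the short one of Bourgain and Li \cite[Section 3]{BL}, to whom we owe the idea that limited deformation forces large strain. They keep every particle away from the axes by means of the Lipschitz constant of the inverse flow. The outcome is a lower bound on $\sup_{s\le t}\nrm{D\eta(s)}_{L^\infty}$, which leaves the time, the place and the direction of stretching unknown. Counting area removes the inverse flow, the Lipschitz constant and all lower bounds on trajectories. What remains is an upper bound on $|\eta(t,x)|$, and the strain at the origin supplies that bound. A related estimate of the strain by the measure of a set of angles is one branch of the dichotomy of Elgindi and Jeong \cite{EJ}.
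\end{remark}

The second theorem concerns positive viscosity.

\begin{theorem}[Modified zeroth law]\label{thm:zeroth}
Let $\omega_{0,n}$ be given by \eqref{eq:BC} and put $\ell=2^{-n/2}$. Let $\rho_n$ be smooth, with $\rho_n=x_2/\ell$ on $B(0,\ell)$, $\rho_n=0$ outside $B(0,4\ell)$, and $|\nabla\rho_n|\le1/\ell$. Let $u_n$ be the solution with viscosity $\nu_n=\ell^3$ and $u^S_{0,n}=(0,0,\rho_n)$. Then the initial velocities converge in $L^2$, and for every $\delta>0$ there is $a_0\in(0,1)$ such that
\[
\nu_n^{a_0}\,\frac1\delta\int_0^\delta\!\!\int_{\T^3}|\nabla\times u_n|^2\,dx\,dt\longrightarrow\infty .
\]
\end{theorem}

\begin{remark}
These are the data of the second theorem of \cite{JY}, except that we omit the condition $\rho_n\ge0$, which conflicts with $\rho_n=x_2/\ell$. The proofs in \cite{JY,JY3} pass through a chain of inviscid limit estimates ending in $H^1$. We work with the viscous solution alone.
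\end{remark}

Let $Q=(0,1)^2$. We call $\omega\in C^\infty(\T^2)$ \emph{admissible} if it is odd in $x_1$ and in $x_2$ and $0\le\omega\le1$ on $Q$. Then $v_i$ is odd in $x_i$ and even in the other variable. By periodicity, $\omega$ and the normal component of $v$ vanish on $\rd Q$. Admissibility is preserved by \eqref{eq:system}: the symmetry persists by uniqueness, so the flow preserves $Q$ and fixes the origin, and the bounds follow by transport or by the maximum principle.

For $k\ge1$, let $D_k$ be the disc with center $(2^{-k},2^{-k})$ and radius $2^{-k-3}$. It lies in $Q\cap\{2^{-k}<|x|<2^{1-k}\}$, so these discs are disjoint. Theorem \ref{thm:main} rests on the following lemma, proved in Section \ref{sec:strain}.

\begin{lemma}[Lagrangian deformation at the origin]\label{lem:LD}
Let $\nu=0$, let $\omega_0$ be admissible and zero near the origin, and set $S=\sum_{k\ge1}\inf_{D_k}\omega_0$. Then for all $t\ge0$,
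\[
D\eta(t,0)=\diag\big(\lambda(t),\lambda(t)^{-1}\big)\qquad\text{with}\qquad
\lambda(t)\ge e^{-Ct}(1+cSt)^{1/4}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main} from Lemma \ref{lem:LD}]
Both \eqref{eq:BC} and \eqref{eq:bubbles} are admissible, vanish near the origin, and equal $1$ on $D_1,\dots,D_{n-2}$. Hence $S\ge n-2$, and the lemma gives $\lambda_n(t)\ge c(1+nt)^{1/4}$ on $[0,1]$. By uniform continuity we can choose $r_n\le1/2$ so that $|D\eta_n(t,x)-D\eta_n(t,0)|\le1$ for $|x|\le r_n$ and $0\le t\le1$. Since $\lambda_n^{-1}\le C$, formula \eqref{eq:Cauchy} gives
\[
\big|\omega_n^S(t,\eta_n(t,x))-(\lambda_n(t)\rd_2\rho_n(x),\,0)\big|\le C|\nabla\rho_n(x)| .
\]
As $\eta_n$ preserves area, it follows that $\nrm{\omega^S_n(t)}_{L^2}$ differs from $\lambda_n(t)\nrm{\rd_2\rho_n}_{L^2}$ by at most $C$. Also $\nrm{\omega_{0,n}^S}_{L^2}=\nrm{\nabla\rho_n}_{L^2}=1$, and $\nrm{u_n^S(t)}_{L^2}=\nrm{\rho_n}_{L^2}\le C$ by \eqref{eq:Cauchy} and Poincar\'e's inequality. This proves \eqref{eq:two-sided}, and \eqref{eq:cascade} follows.
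\end{proof}

For Theorem \ref{thm:zeroth} we trap the small-scale energy in a rectangle which becomes thinner with time. Put
\[
b_1(t)=4\ell^{1-t},\qquad b_2(t)=4\ell^{1+t/4},\qquad
\mathcal R(t)=\{|x_1|\le2b_1(t),\ |x_2|\le2b_2(t)\}.
\]

\begin{lemma}[Strain in the viscous flow]\label{lem:viscous}
There is an absolute constant $\tau\in(0,1/4]$ such that, for all large $n$ and $0\le\nu\le\ell^2$, the solution with data \eqref{eq:BC} satisfies, for $i=1,2$,
\[
\frac{v_i(t,x)}{x_i}\le\frac{b_i'(t)}{b_i(t)}
\qquad\text{whenever }0\le t\le\tau,\ x\in\mathcal R(t)\text{ and }|x_i|\ge b_i(t).
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:zeroth} from Lemma \ref{lem:viscous}]
Let $m=\nrm{\rho_n}_{L^2}^2$. The hypotheses give $c\ell^2\le m\le C\ell^2$. Since also $\omega_{0,n}\to\operatorname{sgn}(x_1)\operatorname{sgn}(x_2)$ in $L^2$, the initial velocities converge in $L^2$. We now take $n$ large, drop it from the notation, and set
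\[
T=\min\{\delta,\tau\},\qquad \mathcal D=\int_0^T\nrm{\nabla\theta(t)}_{L^2}^2\,dt .
\]
We claim that $\mathcal D\ge cT\ell^{-T/4}=cT\nu^{-T/12}$. As $|\nabla\times u|\ge|\nabla\theta|$, this proves the theorem with any $0<a_0<T/12$.

If $\nu\mathcal D\ge m/8$, then $\mathcal D\ge c/\ell$ and the claim holds. So we assume $\nu\mathcal D<m/8$ (an alternative of this kind is used in \cite{DEIJ}). Fix $\chi\in C_c^\infty(-2,2)$ with $\chi=1$ on $[-1,1]$ and $s\chi'(s)\le0$, and let $\zeta(t,x)=\chi(x_1/b_1)\chi(x_2/b_2)$. Then $0\le\zeta\le1$ and $x_i\rd_i\zeta\le0$, and $\rd_i\zeta$ vanishes unless $x\in\mathcal R(t)$ and $|x_i|\ge b_i$. By Lemma \ref{lem:viscous}, for $t\le T$,
\[
\rd_t\zeta+v\cdot\nabla\zeta=\sum_{i=1}^2x_i\rd_i\zeta\,\Big(\frac{v_i}{x_i}-\frac{b_i'}{b_i}\Big)\ge0 .
\]
Moreover $\nu|\Delta\zeta|\le C\nu b_2^{-2}\le C\sqrt\ell$ and $\nrm{\theta(t)}_{L^2}^2\le m$. Therefore
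\[
\frac{d}{dt}\int\zeta\theta^2
=\int(\rd_t\zeta+v\cdot\nabla\zeta+\nu\Delta\zeta)\,\theta^2-2\nu\int\zeta|\nabla\theta|^2
\ge-C\sqrt\ell\,m-2\nu\nrm{\nabla\theta}_{L^2}^2 .
\]
At $t=0$ we have $\int\zeta\theta^2=m$, so $\int\zeta\theta^2\ge m/2$ on $[0,T]$.

On the circle $\T^1$ one has $\sup f^2\le\int f^2+2\int|ff'|$. Applying this in the variable $x_2$, we find
\[
\frac m2\le\int_{|x_2|\le2b_2}\theta^2\,dx\le4b_2\big(m+2\sqrt m\,\nrm{\rd_2\theta(t)}_{L^2}\big).
\]
Since $4b_2\le1/4$, this gives $\nrm{\rd_2\theta(t)}_{L^2}\ge\sqrt m/(32b_2)\ge c\ell^{-t/4}$. Squaring and integrating over $[T/2,T]$ proves the claim.
\end{proof}

\section{Strain and Lagrangian deformation at the origin}\label{sec:strain}

\subsection{The velocity near the origin}\label{sub:velocity}

We begin with an elementary form of the Key Lemma of Kiselev and \v Sver\'ak \cite{KS} (see \cite{Z} for the torus), which we prove in full. For admissible $\omega$ and $0\le r\le1$, set
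\[
K(y)=\frac{4y_1y_2}{\pi|y|^4},\qquad I_r=\int_{Q\cap\{|y|>r\}}K(y)\,\omega(y)\,dy .
\]
This quantity is nonnegative and nonincreasing in $r$. Let $v^r$ be the velocity generated by $\omega\mathbf 1_{\{|y|>r\}}$. It has the same parities as $v$.

\begin{lemma}\label{lem:velocity}
If $0<r\le1$ and $|x|\le r/2$, then
\[
|v(x)-v^r(x)|\le Cr\qquad\text{and}\qquad|\nabla v^r(x)-I_r\diag(1,-1)|\le C .
\]
\end{lemma}

\begin{proof}
The Biot--Savart law reads $v(x)=\int_{[-1,1]^2}\Gamma(x-y)\omega(y)\,dy$, where $\Gamma(z)-(-z_2,z_1)/(2\pi|z|^2)$ is smooth on $(-2,2)^2$. In particular $|\nabla^j\Gamma(z)|\le C|z|^{-1-j}$ on $[-3/2,3/2]^2$ for $j\le2$. Thus, for $|x|\le r/2$,
\[
|v(x)-v^r(x)|\le C\int_{|y|<r}\frac{dy}{|x-y|}\le Cr,\qquad
|\nabla^2v^r(x)|\le C\int_{|y|>r}\frac{dy}{|y|^3}\le\frac Cr .
\]
By the second bound, it remains only to estimate $\nabla v^r(0)$. This matrix is diagonal by parity and has trace zero. Finally, $(\rd_1\Gamma_1)(-y)=K(y)/4+O(1)$, and the four quadrants contribute equally to the integral of $K\omega$. Hence $\rd_1v^r_1(0)=I_r+O(1)$.
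\end{proof}

\subsection{Large Lagrangian deformation by conservation of area}\label{sub:area}

\begin{proof}[Proof of Lemma \ref{lem:LD}]
The origin is fixed by the flow, so $\omega(t)$ vanishes near it. Let $I(t)$ be the value of $I_0$ for $\omega(t)$. There is an absolute constant $C_0$ such that
\begin{equation}\label{eq:two-bounds}
\rd_1v_1(t,0)\ge I(t)-C_0\qquad\text{and}\qquad|v(t,x)|\le(I(t)+C_0)|x|\quad(x\in Q).
\end{equation}
For the first bound, apply Lemma \ref{lem:velocity} with $r$ so small that $v^r=v$ and $I_r=I(t)$. For the second, if $|x|\le1/2$, apply it with $r=2|x|$ and use $v^r(0)=0$ and $0\le I_r\le I(t)$. If $|x|>1/2$, use $|v|\le\nrm{\Gamma}_{L^1(\T^2)}$. Gr\"onwall's inequality now gives
\begin{equation}\label{eq:radial}
|\eta(t,x)|\le\mu(t)|x|\quad(x\in Q),\qquad\text{where}\quad\mu(t)=\exp\int_0^t(I(s)+C_0)\,ds .
\end{equation}

Next, every measurable set $E\subset Q\cap B(0,R)$ satisfies
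\begin{equation}\label{eq:area}
\int_EK(y)\,dy\ge\frac{|E|^2}{16R^4}.
\end{equation}
To see this, let $h=|E|/(4R)$. The strips $\{y_1<h\}$ and $\{y_2<h\}$ together cover a part of $E$ of area at most $2hR=|E|/2$. On the rest of $E$ we have $K(y)\ge\min\{y_1,y_2\}/(2|y|^3)\ge h/(2R^3)$.

Apply \eqref{eq:area} to the disjoint sets $E_k=\eta(t,D_k)$. Their areas are $4^{-k}\pi/64$, and \eqref{eq:radial} allows $R=2^{1-k}\mu$. Hence $\int_{E_k}K\ge c\mu^{-4}$ for every $k$. Since $\omega(t)\ge\inf_{D_k}\omega_0$ on $E_k$ and $\omega(t)\ge0$ on $Q$, summing over $k$ yields $I\ge cS\mu^{-4}$. Consequently
\[
(\mu^4)'\ge4I\mu^4\ge4cS,\qquad\text{and so}\qquad\mu(t)^4\ge1+4cSt .
\]

The matrix $\nabla v(t,0)$ is diagonal with trace zero. Thus $D\eta(t,0)=\diag(\lambda,\lambda^{-1})$ with $\lambda(t)=\exp\int_0^t\rd_1v_1(s,0)\,ds$, and \eqref{eq:two-bounds} gives $\lambda\ge e^{-2C_0t}\mu$.
\end{proof}

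The proof of Theorem \ref{thm:main} is now complete.

\subsection{Large strain by near conservation of energy}\label{sub:energy}

Viscosity destroys the conservation of area for level sets of $\omega$, so we use the energy instead. Among vorticities with values in $[0,1]$ on $Q$, the constant $1$ has the largest energy. A solution of nearly maximal energy must therefore stay close to it. This is Arnold's stability principle \cite{AK}, and it takes the place of the area count used for inviscid flows in \cite{KS,Z}.

\begin{proof}[Proof of Lemma \ref{lem:viscous}]
Write $L=\log(1/\ell)$, so that $b_1'/b_1=L$ and $b_2'/b_2=-L/4$. Let $t\le1/4$.

\medskip
\noindent\textit{Step I: the size of the strain.}
Let $-\Delta\Psi=1$ and $-\Delta\psi=\omega$ in $Q$, with zero boundary values. By the maximum principle,
\[
0\le\psi\le\Psi\qquad\text{and}\qquad
\frac{\sin\pi x_1\,\sin\pi x_2}{2\pi^2}\le\Psi\le\frac{x_1(1-x_1)}2 .
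\]
The energy $e(t)=\int_Q|v|^2=\int_Q\omega\psi$ satisfies $e'=-2\nu\int_Q\omega^2\ge-2\nu$. Green's identity gives $\int_Q\psi_0=\int_Q\omega_0\Psi$, where the subscript refers to $t=0$. Since $\omega_0=1$ on $Q$ outside a set of area at most $C\ell^2$, we obtain
\[
\int_Q(1-\omega(t))\Psi\le\int_Q\Psi-e(t)\le\int_Q\Psi-e(0)+2\nu t
=\int_Q(1-\omega_0)(\Psi+\psi_0)+2\nu t\le C\ell^2 .
\]
On $A=Q\cap\{\sqrt\ell<|y|<1/2\}$ we have $\Psi\ge cy_1y_2$, and hence $K\le C\ell^{-2}\Psi$. Also $\int_AK=\frac2\pi\log\frac1{2\sqrt\ell}$. It follows that
\begin{equation}\label{eq:strain-lower}
I_{\sqrt\ell}\ge\int_AK-\int_AK\,(1-\omega(t))\ge\frac L\pi-C .
\end{equation}
Now take $r=8b_1(t)$. Then $\mathcal R(t)\subset B(0,r/2)$, and $32\ell\le r\le\sqrt\ell$ for large $n$. From \eqref{eq:strain-lower} and $\omega\le1$ we get
\begin{equation}\label{eq:strain}
\frac L\pi-C\le I_r\le\frac2\pi\log\frac{\sqrt2}r\le\frac{2L}\pi .
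\end{equation}

\medskip
\noindent\textit{Step II: the velocity in the rectangle.}
Let $x\in\mathcal R(t)$ with $d=|x_i|\ge b_i$, and let $x'$ be $x$ with its $i$-th coordinate replaced by $0$. Put $w=v-v^r$. Splitting the integral below at $|x-y|=2d$, we find
\[
|w(x)-w(x')|\le\int_{|y|<r}|\Gamma(x-y)-\Gamma(x'-y)|\,dy
\le Cd+Cd\int_{2d<|z|<2r}\frac{dz}{|z|^2}\le Cd\log\frac rd .
\]
By parity, $w_i(x')=v_i^r(x')=0$. Integrating the gradient bound of Lemma \ref{lem:velocity} from $x'$ to $x$, we conclude that
\[
\Big|\frac{v_i(t,x)}{x_i}+(-1)^iI_r\Big|\le C\log\frac rd\le C\log\frac{8b_1}{b_2}\le C(1+tL).
\]
Together with \eqref{eq:strain}, this gives
\[
\frac{v_1}{x_1}\le\Big(\frac2\pi+Ct\Big)L+C\quad\text{if }i=1,\qquad
\frac{v_2}{x_2}\le-\Big(\frac1\pi-Ct\Big)L+C\quad\text{if }i=2 .
\]
Since $2/\pi<1$ and $1/\pi>1/4$, the lemma follows on taking $\tau$ small and then $n$ large.
\end{proof}

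\begin{remark}
The growth rates found in \cite{JY} at the origin also follow. If the $k$-th bubble in \eqref{eq:bubbles} is given a weight $a_k\in[0,1]$, then Lemma \ref{lem:LD} applies with $S=a_1+\dots+a_n$. This is the power law of \cite{JY}, with $1/4$ in place of an unspecified exponent. For \eqref{eq:BC} with $\nu=0$, the proof of \eqref{eq:strain-lower} is valid for all $t\ge0$, and \eqref{eq:two-bounds} turns it into the exponential rate $\lambda_n(t)\ge e^{-Ct}2^{nt/(2\pi)}$.
\end{remark}

\section{Conclusion}

Apart from symmetry, sign and boundedness, the instantaneous cascade of \cite{JY} uses one feature of the large-scale vorticity: it fills a fixed fraction of many dyadic annuli. The tubes need not keep their shape, because incompressibility already prevents the strain from decaying before the stretching has taken place. For the smoothed Bahouri--Chemin data, the energy balance plays the same role at positive viscosity and yields the modified zeroth law. The exponent $a_0$ obtained in this way is small, and the argument does not reach the actual zeroth law $a_0=1$.

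\end{document}
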